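\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{On the Convergence Time of Lotka-Volterra Population Protocols\\ on Irregular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Lotka-Volterra population protocol, the initiator of an interaction may impose its type on its partner. Czyzowicz et al.\ proved that every such protocol converges in polynomial time on the complete graph, and that Rock-Paper-Scissors (RPS) can take time $e^{n^{\Omega(1)}}$ on a star. We identify a general cause of slow convergence: unequal degrees.

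We show that every protocol with three cyclically dominating types keeps all three alive for $e^{\Omega(n)}$ steps on every expander whose degrees are large, comparable, and have a standard deviation of at least a fixed, arbitrarily small, fraction of their mean. This holds for all transition probabilities and all initial configurations in which each type has linear size. The same is true of weak-selection imitation protocols for generic symmetric zero-sum games with any number of strategies. In geometric graphs the boundary alone supplies enough irregularity. In particular, the long-range cyclic model on a half-space has a stationary distribution with three types, for all rates and in every dimension $d\ge2$. Finally, we prove a converse: on dense expanders, RPS converges in subexponential time if and only if the graph is asymptotically regular.
\end{abstract}

\section{Introduction}

A population protocol describes finite-state agents which meet in random pairs along the edges of an interaction graph~\cite{AADFP}. Among the simplest are the protocols of Lotka-Volterra type (LV-type), in which an agent can only copy the type of the agent it meets. They model the spread of opinions, imitation in games, and competition between species. As a lost type never returns, the basic question is how long diversity lasts.

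Czyzowicz, G\k{a}sieniec, Kosowski, Kranakis, Spirakis and Uzna\'nski~\cite{CGKKSU} answered it for two graphs. On the complete graph, every LV-type protocol converges in polynomial time. On the star, Rock-Paper-Scissors (RPS) started with nearly equal populations needs expected time $e^{n^{\Omega(1)}}$. This leaves open which property of the graph separates the two cases, and which case is typical.

The question is delicate because the continuous dynamics of the well-mixed population has a conserved quantity. It neither approaches nor avoids extinction, so the outcome depends on effects which that approximation discards. We show that a spread of degrees is such an effect, and that it works against extinction.

\subsection{Our Results}

We treat two classes of protocols. A \emph{cyclic protocol} has three types, each with a net advantage over the previous one, and otherwise arbitrary transition probabilities. An \emph{imitation protocol} has any number of types, which are the strategies of a symmetric zero-sum game.

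In Section~\ref{sec:main} we prove a general coexistence theorem for both classes (Theorem~\ref{thm:main}). It applies to finite or infinite graphs of large degree which contain well-connected regions where neighbours have different degrees. Section~\ref{sec:app} derives two consequences.
\begin{itemize}
\item On every irregular expander of large enough degree, a cyclic protocol keeps its three types for $e^{\Omega(n)}$ steps. An imitation protocol with weak selection keeps every type used by the optimal strategy for as long (Theorem~\ref{thm:exp}). The degrees may be bounded or grow with $n$, and the initial positions of the types may be chosen by an adversary.
\item On unit-distance graphs of dense, evenly spread points in a $d$-dimensional cube, $d\ge2$, a cyclic protocol needs $\exp(\Omega(n^{1-1/d}))$ steps. On a half-space it has a stationary distribution with all three types (Theorem~\ref{thm:geo}).
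\end{itemize}
In Section~\ref{sec:rps} we show that irregularity cannot be dropped. On dense expanders, the worst-case convergence time of RPS is $e^{o(n)}$ if and only if the standard deviation of the degrees is $o(n)$ (Theorem~\ref{thm:iff}).

All our lower bounds need degrees above a constant which depends on the other parameters. They do not settle coexistence on the nearest-neighbour lattice $\Z^2$.

\subsection{Related Work}

\paragraph{Heterogeneity and cyclic competition.}
The idea that unequal degrees stabilize cyclic competition is due to Masuda and Konno~\cite{MK}, who supported it by a mean-field stability analysis and by simulations. Masuda~\cite{M} studied the same effect for unequal adaptation rates. For deterministic dynamics on a fixed finite set of patches, Schreiber and Killingback~\cite{SK}, building on Hofbauer and Schreiber~\cite{HSch}, showed that RPS persists when the product of the invasion rates exceeds the product of the exclusion rates, and that spatial variation of the payoffs can bring this about. These are the closest earlier results. Ours concern the stochastic process itself. They need estimates which are uniform over graphs of unbounded size and hold far from equilibrium.

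\paragraph{Spatial models.}
LV-type protocols on $\Z^d$ are known as multitype biased voter models. Durrett~\cite[Problem 7]{D09} asks for a proof of coexistence in the cyclic case. Theorem~\ref{thm:geo} gives it for all rates when the range is large and the lattice is replaced by a half-space.

\paragraph{Techniques.}
The logarithmic potential, also used in~\cite{CGKKSU}, and the method of average Lyapunov functions are classical~\cite{HS}. We apply the potential to Fisher's reproductive values, that is, to solutions of an adjoint equation. The approximation of a process on a graph of large degree by one differential equation per vertex is studied in~\cite{SriK,KR}; we prove the weighted version that we need. The last step is a block construction with a contour estimate, in the manner of~\cite{BD,D84}.

\subsection{Model and Preliminaries}

Each vertex of a graph $G=(V,E)$ is an agent with a type in $[k]$, $k\ge2$, and $n=|V|$. A protocol is a matrix $P\in[0,1]^{k\times k}$. In one step, an ordered pair $(y,x)$ of neighbours is drawn uniformly. If $y$ has type $i$ and $x$ has type $j$, then $x$ takes type $i$ with probability $P_{ij}$. The diagonal of $P$ has no effect. The protocol has \emph{converged} when no step can change the configuration. We put $B=P-P^T$ and write $P_{\min}$ for the least positive entry of $P$.

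Throughout, all degrees lie in $[D,\Lambda D]$. Let $A_{xy}=1/D$ for neighbours $x,y$ and $A_{xy}=0$ otherwise, and let $\Delta_x=\sum_yA_{xy}\in[1,\Lambda]$. We work in continuous time, where each ordered pair of neighbours interacts at rate $1/D$. This also defines the process on infinite graphs. On a finite graph, steps occur at a rate between $n$ and $\Lambda n$, so exponential bounds on time and on the number of steps are equivalent. The configuration at time $t$ is $\xi_t$. We identify type $i$ with the $i$-th unit vector of $\R^k$.

We consider the following protocols.
\begin{itemize}
\item A \emph{cyclic protocol} has three types, taken modulo $3$, with $B_{i+1,i}>0$ for all $i$. Let $\rho$ be the probability vector with $\rho_i$ proportional to $B_{i+2,i+1}$, so that $\rho^TB=0$. RPS is the case where $P_{i+1,i}=1$ and all other entries are $0$.
\item Let $B^\circ$ be a skew-symmetric matrix with entries in $[-1,1]$. Assume, as holds generically, that it has a unique optimal strategy, i.e., a unique probability vector $\rho$ with $\rho^TB^\circ\ge0$. Its \emph{imitation protocol} of intensity $\beta\in(0,\frac12]$ is $P_{ij}=(1+\beta B^\circ_{ij})/2$ for all $i,j$. Here $B=\beta B^\circ$.
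\end{itemize}
In both cases $\rho^TB\ge0$. We call type $i$ \emph{essential} if $\rho_i>0$.

The \emph{continuous dynamics} assigns a probability vector $u(x,t)\in\R^k$ to each vertex, with
\begin{equation}\label{eq:ode}
\dot u_i(x)=\sum_yA_{xy}\bigl(g_i(x)u_i(y)-\ell_i(y)u_i(x)\bigr),\qquad g(x)=Pu(x),\quad \ell(x)=P^Tu(x).
\end{equation}
We will often use that $0\le g_i,\ell_i\le1$, $g-\ell=Bu$, $\dot u_i\ge-\Lambda u_i$, and $\|\dot u(x)\|_1\le2\Lambda$.

\section{Coexistence on Irregular Graphs}\label{sec:main}

We describe a region of the graph by a positive probability measure $\mu$ on $V$. Put
\[
\nu(x,y)=\mu(x)A_{xy},\qquad \av f=\sum_{x,y}\nu(x,y)f(x,y).
\]

\begin{definition}
Let $\theta\in[0,1]$, $\eps\in(0,1]$, and let $\chi$ be a positive function on $(0,\frac12)$. We call $\mu$ a \emph{$(\theta,\eps,\chi)$-window} if:
\begin{itemize}
\item[(W1)] $\mu(y)\le e^\theta\mu(x)$ for all neighbours $x,y$;
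\item[(W2)] $\nu(U\times U^c)\ge\chi(s)$ whenever $s\le\mu(U)\le1-s$;
\item[(W3)] $\av{(\Delta_x-\Delta_y)^2}\ge\eps$.
\end{itemize}
The parameters are \emph{admissible} for a cyclic protocol if $\theta^2\le c_0\eps$. They are admissible for an imitation protocol if $\beta\le c_0\eps$ and $\theta^2\le c_0\beta^2\eps$. The constant $c_0\in(0,1]$ is fixed in Lemma~\ref{lem:rare}. It depends only on $\Lambda$ and $P$ in the first case, and only on $\Lambda$ and $B^\circ$ in the second.
\end{definition}

By (W1), $\nu(y,x)\le e^\theta\nu(x,y)$ and $\sum_x\nu(x,y)\le3\Lambda\mu(y)$.

\begin{theorem}[coexistence along a chain of windows]\label{thm:main}
Fix a cyclic or imitation protocol, constants $\Lambda,K\ge1$ and $\eta>0$, and admissible parameters $(\theta,\eps,\chi)$. There are $D_0,c>0$ with the following property. Let $D,M\ge D_0$, let $J$ be an interval of integers, and let $(\mu_j)_{j\in J}$ be $(\theta,\eps,\chi)$-windows such that
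\[
\mu_{j'}\le K\mu_j\ \text{ when }|j-j'|=1,\qquad \sum_j\mu_j(x)\le 1/M\ \text{ for all }x.
\]
Suppose that initially every essential type has $\mu_j$-measure at least $\eta$, for every $j$.
\begin{itemize}
\item[(a)] If $J$ is finite, then with probability at least $1-e^{-cM|J|}$ all essential types are present at time $e^{cM|J|}$.
\item[(b)] If $J=\Z$, then there is a stationary distribution under which every essential type almost surely has infinitely many agents.
\end{itemize}
\end{theorem}

The main task is to show that~\eqref{eq:ode} moves away from extinction, uniformly over graphs. We follow the \emph{value} $\psi_i(x,t)$ of type $i$ at $x$, namely the mass which a unit placed there at time $t$ contributes at a later time $T$. Backwards in time, the average of $\sum_i\rho_i\ln\psi_i$ changes by three terms. The first is non-negative because $\rho^TB\ge0$. The second is a gain, which measures how much $\psi_i$ varies along edges. The third is a loss, which comes from the variation of $u$ and $\mu$ along edges. Vertices of different degrees evolve at different speeds, so $\psi_i$ has to vary and the gain is bounded below. While some essential type is rare, the loss is small on average. Since no mass can exceed $1$, this situation cannot last.

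\subsection{Technical lemmas for the continuous dynamics}

Fix a window $\mu$ and a solution $u$ of~\eqref{eq:ode}. Let $m_i(t)=\sum_x\mu(x)u_i(x,t)$ be the \emph{mass} of type $i$, so that $-\Lambda m_i\le\dot m_i\le3\Lambda m_i$. In this subsection, constants $C$ depend only on $\Lambda$ and $P$ (cyclic case) or on $\Lambda$ and $B^\circ$ (imitation case). Other thresholds may also depend on $\beta,\theta,\eps,\chi$, but never on the graph.

We first show that the essential types spread over most of the window.

\begin{lemma}[spreading]\label{lem:spread}
For all $\eta,\delta>0$ there are $t_0\ge1$ and $\eta'>0$ such that the following holds. If $m_i(0)\ge\eta$ for all essential $i$, then the set of $x$ with $u_i(x,t_0)\ge\eta'$ for all essential $i$ has $\mu$-measure at least $1-\delta$.
\end{lemma}

\begin{proof}
Let $s=\min(\delta,\eta/2,2^{-k})$ and $0<\lambda<\min(1,\chi(s)/8)$. For integer times $r\ge0$ define
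\[
a_0=\min(\eta/2,1/k),\qquad a_{r+1}=e^{-3\Lambda}P_{\min}\lambda k^{-2}a_r^2,\qquad S_r(x)=\{i:u_i(x,r)\ge a_r\}.
\]
The sets $S_r(x)$ are non-empty. They increase with $r$, because $a_{r+1}\le e^{-\Lambda}a_r$.

Call $(x,y)$ \emph{open} at time $r$ if $P_{ij}>0$ for some $i\in S_r(y)\setminus S_r(x)$ and $j\in S_r(x)$. Suppose that the open pairs $(x,y)$ at a vertex $x$ have total $A$-weight at least $\lambda$. Then one choice of $(i,j)$ accounts for weight at least $\lambda/k^2$. On $[r,r+1]$ we get
\[
\dot u_i(x)\ge-\Lambda u_i(x)+P_{\min}\lambda k^{-2}e^{-2\Lambda}a_r^2,
\]
so $i\in S_{r+1}(x)\setminus S_r(x)$. For each $x$ this happens fewer than $k$ times. Hence, at some time $r<t_0=\lceil k\Lambda/\lambda\rceil$, the open pairs have $\nu$-measure at most $\lambda+k\Lambda/t_0\le2\lambda$.

Label the vertices at this time. For an imitation protocol, the label of $x$ is $S_r(x)$. For a cyclic protocol, it is $j$ if $S_r(x)$ is $\{j\}$ or $\{j-1,j\}$, and ``full'' otherwise. If two neighbours have different labels, then their edge is open in at least one direction. In the cyclic case this is because a vertex labelled $j$ lacks type $j+1$, which is held by any vertex labelled $j+1$ or ``full''. So the pairs with different labels have $\nu$-measure at most $8\lambda<\chi(s)$.

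By (W2), each label class has measure below $s$ or above $1-s$. There are fewer than $2^k$ labels, so one class has measure above $1-s$. Each essential type lies in $S_0(x)$ on a set of measure at least $\eta/2\ge s$, and this set meets the large class. By the definition of the labels, $S_r(x)$ therefore contains all essential types throughout that class. Take $\eta'=a_{t_0}$.
\end{proof}

Fix $T>0$. For each essential $i$, define $\psi_i$ on $[0,T]$ by the adjoint equation
\[
-\dot\psi_i(x)=\sum_yA_{xy}\bigl(g_i(y)\psi_i(y)-\ell_i(y)\psi_i(x)\bigr),\qquad \psi_i(x,T)=\mu(x).
\]
By (W1), this is a bounded linear equation for $h_i=\psi_i/\mu$, and $e^{-\Lambda T}\le h_i\le e^{3\Lambda T}$. In particular, all sums below converge absolutely. Since $A$ is symmetric, $\sum_x\psi_i(x,t)u_i(x,t)$ is constant in $t$. Thus
\begin{equation}\label{eq:dual}
m_i(T)=\sum_x\mu(x)h_i(x,0)u_i(x,0).
\end{equation}
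Our potential is
\[
H=\sum_i\rho_i\sum_x\mu(x)\ln h_i(x,0).
\]

Fix $\tau,p,b\in(0,1]$. Assume that $T$ is a multiple of $\tau$, and cut $[0,T]$ into \emph{slots} of length $\tau$. A vertex $y$ is \emph{driven} in a slot if, for some essential $i$, we have $g_i(y)\ge p$ and $|(Bu(y))_i|\ge b$ throughout the slot. Let $U(t)$ be the $\mu$-measure of the vertices which are not driven in the slot containing $t$. Finally, let
\[
R(x,y)=\sum_i\Bigl(\sqrt{g_i(x)}-\sqrt{g_i(y)}\Bigr)^2+\|Bu(x)-Bu(y)\|_2^2 .
\]

\begin{lemma}[gain from irregularity]\label{lem:gain}
There are $c_1,C_1>0$, depending only on $\tau,p,\Lambda,\rho$, such that
\[
H\ge\int_0^T\Bigl(c_1b^2\eps-C_1\bigl(b^2U+\theta^2+\av R\bigr)\Bigr)\,dt .
\]
\end{lemma}

\begin{proof}
In this proof, constants depend only on $\tau,p,\Lambda,\rho$. Put $r_i(x,y)=\psi_i(y)/\psi_i(x)$ and $Q_i(x,y)=g_i(y)(r_i(x,y)-1)$. Then
\begin{equation}\label{eq:log}
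-\frac{d}{dt}\ln\psi_i(x)=\sum_yA_{xy}\bigl(Q_i(x,y)+(Bu(y))_i\bigr).
\end{equation}
As $\rho^TB\ge0$, this gives $H\ge\int_0^T\sum_i\rho_i\av{Q_i}\,dt$.

Consider the two orientations of an edge together. Let $\alpha=\mu(x)g_i(y)$, $\alpha'=\mu(y)g_i(x)$, $X=\sqrt{\alpha r_i}$ and $Y=\sqrt{\alpha'/r_i}$, where $r_i=r_i(x,y)$. Since $XY=\sqrt{\alpha\alpha'}$,
\[
\mu(x)Q_i(x,y)+\mu(y)Q_i(y,x)=X^2+Y^2-\alpha-\alpha'=(X-Y)^2-(\sqrt\alpha-\sqrt{\alpha'})^2 .
\]
Write the last two squares as $\mu(x)\Gamma_i(x,y)$ and $\mu(x)Z_i(x,y)$. Then $\av{Q_i}=\frac12\av{\Gamma_i-Z_i}$. By (W1), $Z_i\le2R+2\theta^2$. Setting $\cE=R+\sum_{i\text{ essential}}(\Gamma_i+Z_i)$, we obtain
\begin{equation}\label{eq:H}
H\ge\int_0^T\Bigl(c\av\cE-C\bigl(\theta^2+\av R\bigr)\Bigr)\,dt .
\end{equation}

The quantity $\cE$ also controls $Q_i$. Indeed, $\mu(x)Q_i=X(X-Y)+\sqrt\alpha(\sqrt{\alpha'}-\sqrt\alpha)$, while $X\le|X-Y|+\sqrt{XY}$, $XY\le2\mu(x)$ and $\alpha\le\mu(x)$. Hence
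\begin{equation}\label{eq:Q}
|Q_i|\le\cE+3\sqrt\cE,\qquad |(Bu(x))_i-(Bu(y))_i|\le\sqrt\cE .
\end{equation}

For a slot $I$ and neighbours $x,y$, let
\[
F(x,y)=\int_I\Bigl(\cE(x,y)+\sum_zA_{xz}\cE(x,z)+\sum_zA_{yz}\cE(y,z)\Bigr)\,dt .
\]

\emph{Claim. If $y$ is driven in $I$, then $b^2(\Delta_x-\Delta_y)^2\le CF(x,y)$.}

\smallskip
The left side is at most $\Lambda^2$, so we may assume that $F=F(x,y)$ is below a small constant. Let $i$ be a type for which $y$ is driven. Choose times $t_1$ and $t_2$, in the first and last thirds of $I$, at which $\cE(x,y)\le3F/\tau$. By~\eqref{eq:Q} and $g_i(y)\ge p$, at both times $|r_i(x,y)-1|\le C\sqrt F$, and so $|\ln r_i(x,y)|\le C\sqrt F$. Subtracting~\eqref{eq:log} at $x$ from~\eqref{eq:log} at $y$ gives
\[
-\frac d{dt}\ln r_i(x,y)=(\Delta_y-\Delta_x)(Bu(y))_i+\mathrm{err}(t).
\]
The error consists of the terms $Q_i$ and of differences of $(Bu)_i$ along the edges $xy$, $xz$ and $yz$. By~\eqref{eq:Q} and the Cauchy--Schwarz inequality, $\int_I|\mathrm{err}|\le C\sqrt F$. By continuity, $(Bu(y))_i$ has constant sign on $I$. Integrating from $t_1$ to $t_2$ yields $b\tau|\Delta_x-\Delta_y|/3\le C\sqrt F$, which proves the claim.

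\smallskip
We have $\av F\le C\int_I\av\cE\,dt$. The pairs $(x,y)$ with $y$ not driven contribute at most $3\Lambda^3U$ to the sum in (W3). So the claim gives $C\int_I\av\cE\,dt\ge b^2(\eps-3\Lambda^3U)$. Sum this over the slots and insert it in~\eqref{eq:H}.
\end{proof}

\begin{lemma}[the gain dominates while a type is rare]\label{lem:rare}
The constant $c_0$ can be chosen so that, for all admissible parameters, there are $\tau,\eta_0,\omega,T_0>0$ with the following property. If $T\ge T_0$ is a multiple of $\tau$, and at every time in $[0,T]$ some essential type has mass below $\eta_0$, then $H\ge\omega T$.
\end{lemma}

\begin{proof}
We choose $\tau,p,b$ so that the time average of $C_1(b^2U+\theta^2+\av R)$ is at most $\omega=c_1b^2\eps/2$. Lemma~\ref{lem:gain} then gives the result.

\emph{Cyclic protocols.} Let $b=p=\frac12\min_jB_{j+1,j}$ and $\tau=b/(4\Lambda)$. Define the \emph{activity}
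\[
a(t)=\av{1-u(x)\cdot u(y)} .
\]
Any two probability vectors $v,v'$ satisfy
\begin{equation}\label{eq:pure}
1-\max_jv_j\le1-v\cdot v',\qquad \|v-v'\|_1\le2(1-v\cdot v').
\end{equation}
The second inequality gives $\av R\le Ca$. Suppose that $u_j(y)\ge1-b/4$ at some moment of a slot. Then $u(y)$ stays within $\ell^1$-distance $b$ of the $j$-th unit vector during the slot. So $g_{j+1}(y)\ge(Bu(y))_{j+1}\ge b$, and $y$ is driven. The first inequality in~\eqref{eq:pure} now gives $U\le4a/b$.

It remains to bound $a$. Let $l$ be any type, and put $j=l+1$ and $i=l+2$. For small $c_0$ we have $e^\theta-1\le b$, so
\[
\dot m_i\ge(P_{ij}-e^\theta P_{ji})\av{u_j(x)u_i(y)}-Cm_l\ge b\av{u_j(x)u_i(y)}-Cm_l .
\]
Also $a\le4\av{u_j(x)u_i(y)}+Cm_l$. Since $0\le m_i\le1$ and $\dot m_l\le3\Lambda m_l$, for every $T_0>0$ we get
\begin{equation}\label{eq:act}
\int_t^{t+T_0}a\le C\Bigl(1+e^{3\Lambda T_0}\min_lm_l(t)\Bigr).
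\end{equation}
With $\eta_0=e^{-3\Lambda T_0}$, the average of $a$ over $[0,T]$ is at most $C/T_0$. It suffices to take $c_0$ small and then $T_0$ large.

\emph{Imitation protocols.} Tucker's theorem~\cite{T} says that a skew-symmetric game has an optimal strategy $\rho$ with $(\rho^TB^\circ)_j>0$ whenever $\rho_j=0$. By uniqueness, our $\rho$ has this property. Let $v$ be a probability vector with $(B^\circ v)_i=0$ for all essential $i$. Then $\rho^TB^\circ v=0$, so $v$ is supported on the essential types. It follows that $\rho+s(v-\rho)$ is optimal for small $s>0$, and hence $v=\rho$. By compactness, there is $b_0\in(0,1)$ such that
\[
\min_{i\text{ essential}}v_i\le b_0\quad\text{implies}\quad\max_{i\text{ essential}}|(B^\circ v)_i|\ge2b_0 .
\]
Let $p=\frac14$, $b=\beta b_0$ and $\tau=b_0/(2\Lambda)$. Note that $c_1$ and $C_1$ do not depend on $\beta$. We have $g_i=(1+(Bu)_i)/2\ge p$. So $y$ is driven if $u_i(y)\le b_0$ for some essential $i$ at some moment of the slot. Markov's inequality gives $U\le\eta_0/b_0$.

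Next, $R\le C\beta^2\|u(x)-u(y)\|_2^2$ and $\dot u(x)=\frac12\sum_yA_{xy}(u(y)-u(x))+O(\beta)$. By (W1), $\av{\|u(y)\|_2^2-\|u(x)\|_2^2}=O(\theta)$. Therefore
\[
\frac d{dt}\sum_x\mu(x)\|u(x)\|_2^2=-\frac12\av{\|u(x)-u(y)\|_2^2}+O(\beta+\theta).
\]
As $\theta\le\beta$, the time average of $\av R$ is at most $C\beta^2(\beta+1/T)$. The whole average to be bounded is thus at most $C\beta^2(\eta_0+c_0\eps+1/T)$. This is below $c_1\beta^2b_0^2\eps/2$ when $c_0$ and $\eta_0$ are small and $T_0$ is large.
\end{proof}

\begin{proposition}[uniform permanence]\label{prop:perm}
For admissible parameters there is $\eta_*>0$ with the following property. For each $\eta>0$ there is $T(\eta)\ge1$ such that, if all essential masses are at least $\eta$ at time $0$, then they are all at least $\eta_*$ at every time $t\ge T(\eta)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:spread} with $\delta=\min(\frac12,\frac{\omega}{12\Lambda})$. Let $S$ be the resulting set, and move the origin of time to $t_0$. Suppose that the hypothesis of Lemma~\ref{lem:rare} holds on $[0,T]$. As $|\ln h_i|\le3\Lambda T$, the $\mu$-averages of $\ln h_i(\cdot,0)$ over $S$ and over $V$ differ by at most $6\Lambda\delta T\le\omega T/2$. By~\eqref{eq:dual} and Jensen's inequality on $S$,
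\[
0\ge\sum_i\rho_i\ln m_i(T)\ge\ln(\eta'/2)+H-\omega T/2\ge\ln(\eta'/2)+\omega T/2 .
\]
This bounds $T$. So, in the original time, there is a moment in some interval $[1,T(\eta)]$ at which all essential masses are at least $\eta_0$. Applying this repeatedly with $\eta_0$ in place of $\eta$, such moments recur with gaps in $[1,T(\eta_0)]$. Take $\eta_*=\eta_0e^{-\Lambda T(\eta_0)}$.
\end{proof}

\subsection{From the continuous dynamics to the protocol}

\begin{lemma}[concentration]\label{lem:conc}
Let $w$ be a positive summable function on $V$ with $w(y)\le3w(x)$ for neighbours $x,y$. Let $f:V\to\R^k$ satisfy $\|f(x)\|_\infty\le w(x)$, and let $u$ solve~\eqref{eq:ode} with $u(\cdot,0)=\xi_0$. There are $C,c>0$, depending only on $T,k,\Lambda$, such that for $t\le T$ and $C/D\le s\le1$,
\[
\Pr\Bigl[\Bigl|\sum_xf(x)\cdot\bigl(\xi_t(x)-u(x,t)\bigr)\Bigr|>s\|w\|_1\Bigr]\le2\exp\bigl(-cs^2\|w\|_1/\|w\|_\infty\bigr).
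\]
This remains true if the $P_{ij}$ are piecewise continuous functions of time with values in $[0,2]$, read as rates.
\end{lemma}

\begin{proof}
For $r\le t$, let $F_r(v)$ be the value of $\sum_xf(x)\cdot u(x,t)$ for the solution which equals $v$ at time $r$. We estimate the effect of changing the type of one vertex $x$. Interpolate linearly between the two configurations. Let $u'$ and $u''$ be the first two derivatives of the solution in the interpolation parameter, and let $|\cdot|$ denote the $\ell^1$-norm at each vertex. Differentiating~\eqref{eq:ode} gives, pointwise,
\[
|\dot u'|\le C\bigl(|u'|+A|u'|\bigr),\qquad |\dot u''|\le C\bigl(|u''|+A|u''|+|u'|\,A|u'|\bigr).
\]
The operator $A$ has norm at most $3\Lambda$ on both $\ell^\infty$ and $\ell^1(w)$. At time $r$, the function $u'$ is supported at $x$, $A|u'|\le2/D$, and $u''=0$. Gr\"onwall's inequality gives in turn
\[
\|u'\|_{\ell^1(w)}\le Cw(x),\qquad \bigl\|A|u'|\bigr\|_\infty\le C/D,\qquad \|u''\|_{\ell^1(w)}\le Cw(x)/D .
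\]
So a jump at $x$ changes $F_r$ by at most $Cw(x)$, and the change is within $Cw(x)/D$ of its first-order approximation.

The drift of $\xi_r$ is exactly the right side of~\eqref{eq:ode} evaluated at $\xi_r$. As $F$ is constant along solutions, the first-order terms in the drift of $F_r(\xi_r)$ cancel $\partial_rF_r$. Hence $F_t(\xi_t)-F_0(\xi_0)$ is within $C\|w\|_1/D$ of the final value of a martingale started at $0$. Its jumps are at most $C\|w\|_\infty$, and its predictable quadratic variation is at most $C\|w\|_\infty\|w\|_1$. Bernstein's inequality for martingales completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta_1=\min(\eta,\eta_*/2)$ and $T=T(\eta_1/K)$. Consider the sites $(j,r)$ with $j\in J$ and integer $r\ge0$. A site is \emph{good} if every essential type has $\mu_j$-measure at least $\eta_1$ at time $rT$, and \emph{bad} otherwise. Row $0$ is good. A site with $r\ge1$ \emph{fails} if one of these measures is more than $\eta_*/2$ below its value for the solution of~\eqref{eq:ode} started from $\xi_{(r-1)T}$. The \emph{parents} of $(j,r)$ are the sites $(j',r-1)$ with $j'\in J$ and $|j'-j|\le1$. By Proposition~\ref{prop:perm}, a bad site either fails or has only bad parents.

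Let $Y$ be a finite set of sites in one row. Choose a type for each site of $Y$, and apply Lemma~\ref{lem:conc} with $w=\sum_{j\in Y}\mu_j$ to the sum of the corresponding measures. Here $\|w\|_1=|Y|$ and $\|w\|_\infty\le1/M$. Conditionally on the configurations up to the previous row, all sites of $Y$ fail with probability at most $2k^{|Y|}e^{-cM|Y|}$. For large $M$ this is at most $q^{|Y|}$, where $q=e^{-cM/2}$. Multiplying over rows, the bound $q^{|Y|}$ holds for every finite set $Y$ of sites.

We now use a contour argument. In case (a), suppose that all of row $s$ is bad and start from this row. In case (b), suppose that $(j,s)$ is bad and start from this site. Repeatedly add all parents of every member which does not fail. The resulting set $\cC$ is finite and consists of bad sites, so it avoids row $0$. As a union of unit squares, it is connected through edges. In case (a), the \emph{contour} is its lower boundary, a lattice path joining the two sides of the strip. In case (b), the contour is its outer boundary.

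Suppose that the contour has length $l$ and touches $N$ failing squares. We count its edges.
\begin{itemize}
\item A horizontal edge with $\cC$ above it is the bottom of a failing square. There are at least one and at most $N$ of these.
\item The horizontal edges with $\cC$ below them are traversed in the opposite direction and are no more numerous.
\item Let a vertical edge below row $s$ separate $(i,r)\in\cC$ from $(i',r)\notin\cC$. Both $(i,r+1)$ and $(i',r+1)$ have $(i',r)$ as a parent, so each of them fails or lies outside $\cC$. Thus the upper end of the edge is a lower corner of a failing square, or the contour continues along the top of $(i,r)$. There are at most $4N$ such edges.
\item At most two vertical edges lie in row $s$.
\end{itemize}
Hence $l\le8N$. A path of length $l$ touches at most $6l$ squares. So the probability that some path of length $l$ from a given point touches at least $l/8$ failing squares is at most $4^l2^{6l}q^{l/8}$. For large $M$ this is at most $q^{l/9}$.

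In case (a), the contour has at most $s$ possible starting points and $l\ge|J|$. If an essential type is absent at time $sT$, then row $s$ is bad. This has probability at most $2sq^{|J|/9}$, which proves (a).

In case (b), the contour contains the top of $(j,s)$, so every site is good with probability at least $\frac12$. The process is Feller on a compact space. A weak limit point $\pi$ of the Ces\`aro averages of the laws of $\xi_{sT}$ is therefore invariant under time $T$. Goodness in window $j$ is a closed condition, so it has $\pi$-probability at least $\frac12$. With $\pi$-probability at least $\frac12$, infinitely many windows are then good. As $\sum_j\mu_j\le1/M$, this implies the event $\Omega$ that each essential type has infinitely many agents.

Since degrees are bounded, the process almost surely never enters $\Omega$ from its complement. By invariance, when started from $\pi$ it almost surely never leaves $\Omega$ either. Start from $\pi$ conditioned on $\Omega$ and average the laws over the times in $[0,T]$. This is the required stationary distribution.
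\end{proof}

\section{Expanders and Geometric Graphs}\label{sec:app}

\subsection{Irregular expanders}

A finite graph is a \emph{$\gamma$-expander} if at least $\gamma D|U|$ edges leave each set $U$ with $|U|\le n/2$. Let $\sigma(G)$ be the standard deviation of $\Delta_x$ for a uniformly random vertex $x$. Take $\mu$ uniform. Applying expansion to the level sets of a function $f$ with median $\bar f$ gives
\begin{equation}\label{eq:cheeger}
\frac1n\sum_x|f(x)-\bar f|\le\frac1\gamma\av{|f(x)-f(y)|}.
\end{equation}

\begin{theorem}[exponential time on irregular expanders]\label{thm:exp}
Fix $\Lambda\ge1$ and $\gamma,\sigma,\eta>0$. Consider any cyclic protocol, or an imitation protocol with $\beta\le\beta_0(B^\circ,\Lambda,\gamma,\sigma)$. There are $D_0,c>0$ such that the following holds on every $\gamma$-expander with $D\ge D_0$ and $\sigma(G)\ge\sigma$. If each essential type initially has at least $\eta n$ agents, then with probability at least $1-e^{-cn}$ all essential types are present after $e^{cn}$ steps.
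\end{theorem}

\begin{proof}
The uniform measure satisfies (W1) with $\theta=0$ and (W2) with $\chi(s)=\gamma s$. By~\eqref{eq:cheeger} and the Cauchy--Schwarz inequality,
\[
\sigma^2\le\frac\Lambda\gamma\av{|\Delta_x-\Delta_y|}\le\frac{\Lambda^{3/2}}\gamma\av{(\Delta_x-\Delta_y)^2}^{1/2}.
\]
So (W3) holds with $\eps=\min(1,\gamma^2\sigma^4/\Lambda^3)$. Apply Theorem~\ref{thm:main}(a) to this single window, with $M=n$.
\end{proof}

\begin{corollary}[dichotomy for protocols]\label{cor:dich}
Let $P$ be an LV-type protocol with $B_{ij}\ne0$ for all $i\ne j$. If the relation $B_{ij}>0$ is transitive, then $P$ converges in $O(n|E|)$ expected steps on every connected graph. Otherwise, on the graphs of Theorem~\ref{thm:exp}, it needs $e^{\Omega(n)}$ steps from some initial configuration.
\end{corollary}

\begin{proof}
In the transitive case, number the types so that $B_{ij}>0$ for $i>j$. The sum of the numbers of all agents' types is at most $kn$. It increases by $\Omega(1)$ in expectation whenever an edge with two different types is drawn. Before convergence, such an edge is drawn with probability at least $1/|E|$. In the other case, some three types form a cyclic protocol, and we start with these only.
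\end{proof}

\subsection{Geometric graphs with a boundary}

Let $d\ge2$. Let $\mathcal Q$ be either a cube $[0,L)^d$ with integer $L\ge2$, or the half-space $\R^{d-1}\times[0,\infty)$. Divide it into cubical \emph{cells} of side $h$, where $1/h$ is a sufficiently large integer depending only on $d$. A set $V\subset\mathcal Q$ is \emph{$N$-uniform} if each cell holds between $N$ and $(1+h)N$ of its points. Join two points if their Euclidean distance is at most $1$.

After rescaling, this covers the lattice with a large interaction range. With high probability, it also covers the random geometric graph on $n$ uniform points of the cube when $n\ge C(d)L^d\ln n$.

\begin{theorem}[coexistence caused by a boundary]\label{thm:geo}
For every cyclic protocol, $d\ge2$ and $\eta>0$, there are $N_0,c>0$ such that the following holds for every $N$-uniform set with $N\ge N_0$.
\begin{itemize}
\item[(a)] In the cube, suppose that each type initially holds a fraction at least $\eta$ of the agents in each unit cube of the integer grid. With probability at least $1-e^{-cn/L}$, all three types are present after $e^{cn/L}$ steps. Here $n/L\ge n^{1-1/d}$.
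\item[(b)] In the half-space, there is a stationary distribution with infinitely many agents of each type.
\end{itemize}
\end{theorem}

\begin{proof}
Let $v(x)$ be the volume of the part of $\mathcal Q$ within distance $1$ of $x$. The degree of $x$ is $Nh^{-d}(v(x)+O(h))$. Thus $D=\Theta(N)$ and $\Lambda$ depends only on $d$. For each integer point $z$ of the face $\{x_d=0\}$, let $\mu_z(x)$ be proportional to $\exp(-\theta\|x-z\|_1/d)$, with $\theta>0$ to be chosen. Then (W1) holds.

For (W3), take $x$ with $x_d<\frac1{10}$, and $y$ in the same vertical column of cells with $\frac12\le y_d\le\frac35$. These points are neighbours, and $v(y)-v(x)\ge c(d)$ for small $h$. Each such $x$ has $\Omega(D)$ such neighbours $y$. By the product form of $\mu_z$, the layer $\{x_d<\frac1{10}\}$ has measure $\Omega(\theta)$. So (W3) holds with $\eps=c'(d)\theta$. The admissibility condition $\theta^2\le c_0\eps$ holds for small $\theta$, and we fix such a value. From now on, $\mu_z(x)=\Theta(N^{-1}e^{-\theta\|x-z\|_1/d})$.

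For (W2), given $s$, take a box of boundedly many cells around $z$ with $\mu_z$-measure at least $1-s/2$. Let $s\le\mu_z(U)\le1-s$. Then each of $U$ and $U^c$ fills a fraction at least $s'$ of some cell in the box, where $s'\in(0,\frac12]$ depends only on $s,\theta,d$. Along a chain of cells between them, there are two equal or adjacent cells of which the first is $s'$-filled by $U$ and the second by $U^c$. All points of these cells are neighbours of each other. So $\nu(U\times U^c)$ is bounded below in terms of $s,\theta,d$.

Finally, $\sum_z\mu_z(x)=O(1/N)$, and $\mu_{z'}=O(\mu_z)$ for adjacent $z,z'$. In the cube, list the $L^{d-1}$ points $z$ along a Hamiltonian path of the grid. In the half-space, use the points $z$ of one coordinate line. Apply Theorem~\ref{thm:main} with $M=\Theta(N)$. In the cube this gives $M|J|=\Theta(n/L)$.
\end{proof}

\section{Rock-Paper-Scissors on Nearly Regular Graphs}\label{sec:rps}

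In this section we show that, for RPS on dense expanders, irregularity is the only cause of exponential convergence time.

\begin{theorem}[dichotomy for dense graphs]\label{thm:iff}
Fix $\Lambda$ and $\gamma$. Let $G_n$ be a sequence of $n$-vertex $\gamma$-expanders with minimum degree $D\ge n/\Lambda$. The largest expected convergence time of RPS on $G_n$, over all initial configurations, is $e^{o(n)}$ if and only if $\sigma(G_n)\to0$.
\end{theorem}

Necessity follows from Theorem~\ref{thm:exp}. For sufficiency, we show that the continuous dynamics first becomes nearly constant over the graph. A small change of the rates can then steer it towards extinction, at a small cost in probability. The first step rests on the following inequality.

\begin{lemma}\label{lem:ineq}
For positive probability vectors $v,w\in\R^3$,
\[
\Phi(v,w):=\sum_i\Bigl(\frac{v_{i-1}w_i}{v_i}+\frac{w_{i-1}v_i}{w_i}\Bigr)-2\ \ge\ \frac18\|v-w\|_\infty^3 .
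\]
\end{lemma}

\begin{proof}
With $z=w-v$, we have
\[
\Phi=\sum_i\Bigl(\frac{v_{i-1}z_i^2}{v_iw_i}-\frac{z_{i-1}z_i}{w_i}\Bigr).
\]
After rotating the indices and possibly exchanging $v$ and $w$, we may assume that $z_1,z_2\ge0$. Then $z_3=-z_1-z_2$ and $v_3\ge z_1$. Put $s=z_1/w_1$ and $t=z_2/w_2$, which both lie in $[0,1]$. The terms $i=1,2,3$ are at least $z_1^3+w_1s^2$, $\ w_1((1-s)t^2-st)$ and $z_2^2$, respectively. Since
\[
s^2+(1-s)t^2-st=(s-t)^2+st(1-t)\ge0,
\]
we get $\Phi\ge z_1^3+z_2^2\ge(z_1+z_2)^3/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Fix $\alpha>0$, and let $n$ be large and $\sigma(G_n)$ small. We show that, from any configuration, some type disappears within bounded time with probability at least $e^{-\alpha n}/8$. This suffices, because two types converge in $O(n^3)$ expected steps by Corollary~\ref{cor:dich}. We take $\mu$ uniform. We describe the phases from last to first, which is the order in which their constants are chosen.

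\paragraph{Phase III: eliminating a type.}
Suppose that type $i$ has at least $(1-\eta)n$ agents, where $\eta\le1/(2\Lambda)$. Every vertex then has at least $D/2$ neighbours of type $i$. Consider the event that in the next $\eta$ units of time each agent of type $i-1$ is attacked once by such a neighbour, and no other interaction occurs. Its probability is at least $e^{-\Lambda\eta n}(\eta/2)^{\eta n}$. Fix $\eta$ so that this is at least $e^{-\alpha n/2}$.

\paragraph{Phase II: from a rare type to a dominant type.}
Suppose that some type has at most $\eta_1n$ agents, where $\eta_1=e^{-3\Lambda T_1}$. Inequality~\eqref{eq:act} did not use (W3). It gives a time $t\le T_1$ at which the continuous dynamics has activity at most $C/T_1$. By~\eqref{eq:pure} and~\eqref{eq:cheeger}, for large $T_1$ some type then has mass at least $1-\eta/2$. Fix such a $T_1$. By Lemma~\ref{lem:conc}, with probability at least $\frac12$ the protocol is ready for Phase III at time $t$.

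\paragraph{Phase I: making a type rare.}
Suppose that every type has at least $\eta_1n$ agents, and run~\eqref{eq:ode} from this configuration. Apply Lemma~\ref{lem:spread}, which did not use (W3) either, with $\delta=1/(2\Lambda)$. After bounded time, every vertex has at least $D/2$ neighbours at which all three coordinates of $u$ are bounded below. The vertex itself has some coordinate $u_j\ge\frac13$. In two further units of time, $u_{j+1}$ and then $u_{j+2}$ become bounded below there too.

From then on, $\mathcal L=\frac1n\sum_{x,i}\ln u_i(x)$ starts above a constant, is at most $0$, and satisfies
\[
\dot{\mathcal L}=\tfrac12\av{\Phi(u(x),u(y))} .
\]
By Lemma~\ref{lem:ineq} and~\eqref{eq:cheeger}, for any $\zeta>0$ there is a time $t_1$, bounded in terms of $\zeta$ and the earlier constants, at which
\[
\frac1n\sum_x\|u(x,t_1)-v\|_1\le\zeta
\]
for some probability vector $v$. We may take $v\ne\rho=(\frac13,\frac13,\frac13)$.

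Let $\bar\Delta$ be the mean of $\Delta_x$ and let $\kappa>0$ be small. Starting at time $t_1$, evolve $v$ by
\[
\dot v_i=\bar\Delta v_i\bigl((1+\kappa f_i)v_{i-1}-(1+\kappa f_{i+1})v_{i+1}\bigr),\qquad f_i=\frac{v_i-v_{i-1}}{\|v-\rho\|_2}\in[-2,2],
\]
until the first time $t_2$ at which $\min_iv_i\le\eta_1/2$. The function $\Psi=-\sum_i\ln(3v_i)$ is positive and satisfies $\dot\Psi=3\bar\Delta\kappa\|v-\rho\|_2$. Before $t_2$ we also have $\Psi\le C(\eta_1)\|v-\rho\|_2^2$. So $\sqrt\Psi$ is bounded and grows at rate $\Omega(\kappa)$, which gives $t_2-t_1\le C(\eta_1)/\kappa$.

Now modify the process. During $[t_1,t_2]$, multiply the rate at which type $i$ converts type $i-1$ by the deterministic factor $1+\kappa f_i(t)$. The relative entropy of the modified law with respect to the original one is
\[
\mathcal K\le C\kappa^2n(t_2-t_1)\le C(\eta_1)\kappa n .
\]
Fix $\kappa$ so that $\mathcal K\le\alpha n/4$. By Gr\"onwall's inequality, the modified continuous dynamics satisfies
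\[
\frac1n\sum_x\|u(x,t_2)-v(t_2)\|_1\le C(\kappa,\eta_1)\bigl(\zeta+\sigma(G_n)\bigr).
\]
This is at most $\eta_1/4$ for small $\zeta$ and $\sigma(G_n)$. By Lemma~\ref{lem:conc} on $[0,t_2]$, the modified process has a type with at most $\eta_1n$ agents at time $t_2$, with probability at least $\frac12$. By the entropy inequality, an event of modified probability at least $\frac12$ has original probability at least $\frac14e^{-2\mathcal K}\ge\frac14e^{-\alpha n/2}$.

Multiplying the bounds for the three phases gives $e^{-\alpha n}/8$, as required.
\end{proof}

Two questions are left open by this proof. The upper bound of Theorem~\ref{thm:iff} is only subexponential, and we do not know whether the polynomial bound of~\cite{CGKKSU} extends to all regular dense expanders. The proof also relies on the equal rates of RPS, through Lemma~\ref{lem:ineq}, and we do not know whether the converse holds for every cyclic protocol.

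\end{document}
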